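# Torsion of rational elliptic curves over quartic Galois fields: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chou's classification of the groups $E(K)_{\rm tors}$, where $E$ is an elliptic curve over $\mathbb Q$ and $K/\mathbb Q$ is Galois of degree 4. Complex conjugation converts the torsion group into a long cyclic isogeny over $\mathbb Q$. The Mazur–Kenku theorem and elementary descents then bound its degree. Cyclic and biquadratic fields are treated together, and every calculation is done by hand.

## 1. Introduction

Write $(m,n)$ for the group $\mathbb Z/m\oplus\mathbb Z/n$.

**Theorem** (Chou [Ch1, Theorem 1.2 and §5]).

(a) *Let $E/\mathbb Q$ be an elliptic curve and $K/\mathbb Q$ a Galois extension of degree 4. Then $E(K)_{\rm tors}$ is one of*
$$\mathbb Z/n\quad(1\le n\le 16,\ n\ne 11,14),\qquad (2,2n)\quad(n=1,\dots,6,8),$$
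$$(3,3),\quad(3,6),\quad(4,4),\quad(4,8),\quad(5,5),\quad(6,6).$$

(b) *Each of these groups except $\mathbb Z/15$ occurs for infinitely many values of $j(E)$. The group $\mathbb Z/15$ occurs for exactly four.*

### Previous proofs

Chou treats the two Galois groups separately. Besides the theorems of Mazur and Kenku over $\mathbb Q$, his proof uses:

- three classifications over quadratic fields ([Ka, KM], [Na] and [GT]);
- Fujita's classification over the compositum of all quadratic fields [Fu];
- Lozano-Robledo's list of torsion primes [LR];
- two theorems of Bruin and Najman on quartic points of modular curves [BN];
- the Rouse–Zureick-Brown classification of 2-adic images [RZ] and the CM tables of [CCRS];
- computations with division polynomials and modular polynomials.

Broader classifications are now known. The one for rational curves over all quartic fields [GL, GN] builds on Chou's theorem. The one over $\mathbb Q^{\rm ab}$ [Ch2] uses [RZ] and Magma. The one for all elliptic curves over quartic fields [DN] uses several hours of machine computation.

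### What is new

The contribution here is the proof. Its key step is Proposition 3, a direct argument that controls all the 2-power torsion and replaces the appeals to [Fu], [BN], [RZ] and [CCRS] at that prime. There is no distinction between the two Galois groups, or between CM and non-CM curves.

Apart from standard facts about elliptic curves and two modular curves of genus zero, we use only the following results. Chou's proof also uses all three theorems.

**(I) Rational isogenies** (Mazur, Kenku and others [M2, Ke]; see [LR, Theorem 9.5 and Table 4]). If $E/\mathbb Q$ has a rational cyclic isogeny of degree $n$, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. For $n=11,14,19,27,37,43,67,163$ we have $j(E)\in\mathbb Z$. For $n=17,21$ we have $j(E)\in\mathbb Z[1/2]$. For $n=15$ exactly four values of $j(E)$ occur.

**(II) Rational torsion** (Mazur [M1]; see [Ku] for the families). The group $E(\mathbb Q)_{\rm tors}$ is $\mathbb Z/n$ with $n\le10$ or $n=12$, or $(2,2n)$ with $n\le4$. Each occurs for infinitely many $j$-invariants.

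**(III) Order 25** (Kenku [Ke]; see also [KM]). No elliptic curve over a quadratic field has a point of order 25 over that field.

Result (III) serves only to exclude the single group $\mathbb Z/25$.

Passing from stable subgroups to isogenies, twisting, and reducing at small primes are standard devices [M2, Na, Ch1]. A discriminant condition for points of order 4, corresponding to the simplest instance of Proposition 3, appears in [Ch2]. Square classes of discriminants of isogenous curves are studied through modular parametrizations in [Ab, GJ]. We prove what we need about them directly in §3.

## 2. From torsion to isogenies

All isogenies are defined over $\mathbb Q$. An *$n$-isogeny* is one whose kernel is cyclic of order $n$. *Stable* means stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Fix $E$ and $K$ as in (a), and put
$$G=\operatorname{Gal}(K/\mathbb Q),\qquad T=E(K)_{\rm tors}=U\oplus S,$$
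where $U$ has odd order $m$ and $S$ is a 2-group. Let $c$ be complex conjugation. We use two properties of $G$.

- Since $G$ is abelian, the kernels and images of $1\pm c$ on $U$ and on $S$ are stable.
- If $S\neq0$, then $S$ contains a rational point of order 2. Indeed, the 2-group $G$ permutes the one or three points of order 2 in $S$.

Write $E(\mathbb C)=\mathbb C/\Lambda$ with $c$ acting by $z\mapsto\bar z$. Let $\Gamma_+$ and $\Gamma_-$ be the images of the real and imaginary axes. These are circles, so their finite subgroups are cyclic. The map $c$ acts on $\Gamma_\pm$ as $\pm1$, and $E(\mathbb C)=\Gamma_++\Gamma_-$. If the discriminant $\Delta_E$ is positive, this sum is direct. If $\Delta_E<0$, then $\Gamma_\pm=\ker(c\mp1)$, and $\Gamma_+\cap\Gamma_-$ is generated by the unique real point of order 2.

If a curve $E'$ has a rational point of order 2, let $\delta_{E'}\colon\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathbb F_2$ be the character cutting out $\mathbb Q(E'[2])=\mathbb Q(\sqrt{\Delta_{E'}})$. Isogenies of odd degree preserve this character.

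**Definition.** For even $n$, an $n$-isogeny $E_1\to E_2$ is *special* if $\delta_{E_1}$ and $\delta_{E_2}$ are linearly dependent. Equivalently, the points of $E_1[2]$ and $E_2[2]$ are all defined over one quadratic field.

For even $n$, every $2n$-isogeny contains a special $n$-isogeny. To see this, remove an initial step of degree 2. The new source has two rational points of order 2, so its character is zero.

**Lemma 1.** *If $C_1,C_2$ are stable cyclic subgroups of a curve $E'$ with $C_1\cap C_2=0$, then the composite $E'/C_1\to E'\to E'/C_2$ is a $|C_1||C_2|$-isogeny.*

*Proof.* The first map is dual to the quotient map. For a prime $p$, it sends the $p$-torsion onto $C_1[p]$ if $p$ divides $|C_1|$, and onto $E'[p]$ otherwise. In neither case does the image lie in $C_2$. So the kernel of the composite is cyclic. ∎

**Lemma 2.** *Let $n\ge1$ be a power of 2. Let $E_1\to E_2$ be an $n$-isogeny between curves that are 2-power isogenous to $E$. Then the isogeny class of $E$ contains an $mn$-isogeny, which is special if $E_1\to E_2$ is.*

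*Proof.* We have $U=U_+\oplus U_-$, where $U_\pm=(1\pm c)U\subset\Gamma_\pm$ are stable and cyclic. Transport these groups to $E_1$. Apply Lemma 1 to $U_+$ and $U_-\oplus\ker(E_1\to E_2)$. The two ends change only by isogenies of odd degree. ∎

In particular, the class of $E$ contains an $m$-isogeny, and it contains a $2m$-isogeny if $S\ne0$.

**Proposition 3.** *If $|S|=4n\ge8$, there is a special $n$-isogeny between curves that are 2-power isogenous to $E$.*

*Proof.* Suppose that $C=\langle 2P\rangle$ is a nontrivial stable 2-group and that $Q\in E[2]\setminus C$. The images of $P$ and $Q$ form a basis of $(E/C)[2]$. The image of $Q$ is rational, since it generates the image of $E[2]$. Hence, for every Galois automorphism $\sigma$,
$$\sigma P=a_\sigma P+\delta_{E/C}(\sigma)\,Q\qquad\text{with }a_\sigma\text{ odd}.\tag{1}$$

*Case 1: $K$ is real.* If $S$ is cyclic, it is the kernel of a $4n$-isogeny and we are done. Otherwise, since $S\subset E(\mathbb R)$, we have $S=\langle P\rangle\oplus\langle Q\rangle$ with $P$ of order $2n$ and $Q$ of order 2.

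The group $C=2S=\langle2P\rangle$ is stable. Thus $R=nP$ is rational and $\sigma Q=Q+\delta_E(\sigma)R$. Since $G$ is abelian, (1) gives
$$0=\sigma\tau P-\tau\sigma P=\bigl(\delta_E(\sigma)\delta_{E/C}(\tau)-\delta_E(\tau)\delta_{E/C}(\sigma)\bigr)R$$
for all $\sigma,\tau$. So the two characters are dependent, and $E\to E/C$ is special.

*Case 2: $K$ is not real and $\Delta_E>0$.* Let $S_\pm$ be the projections of $S$ to $\Gamma_\pm$. The groups $C_\pm=2S_\pm=(1\pm c)S$ are stable and cyclic, and they meet trivially. Lemma 1 gives a cyclic isogeny $E/C_+\to E/C_-$ of degree
$$|C_+||C_-|\ \ge\ |S_+||S_-|/4\ \ge\ n.$$
If the degree exceeds $n$, it is divisible by $2n$ and we are done.

Otherwise both $S_\pm$ are nonzero and $S=S_+\oplus S_-\supset E[2]$. The 2-torsion of $E/C_\pm$ is the image of $S_\pm+E[2]$. This is a subgroup of $E(K)$ on which $c$ acts as $\pm1$. So the 2-torsion of both ends is defined over the quadratic field $K\cap\mathbb R$.

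*Case 3: $\Delta_E<0$.* Let $R\in S$ be the rational point of order 2. Let $Q$ be another point of order 2 on $E$, so that $cQ=Q+R$. The groups $C_\pm=S\cap\Gamma_\pm$ are stable and cyclic, and they meet in $\langle R\rangle$. Lemma 1, applied on $E/\langle R\rangle$, gives a cyclic isogeny $E/C_+\to E/C_-$ of degree $|C_+||C_-|/4$.

The map $1\pm c\colon S\to C_\pm$ has kernel $C_\mp$, so this degree is at least $n$. As before, we may assume that it equals $n$. Then both maps are onto. A group is not the union of two proper subgroups, so there is $P\in S$ such that $(1\pm c)P$ generates $C_\pm$ for both signs.

Write $P=P_++P_-$ with $P_\pm\in\Gamma_\pm$. Then $C_\pm=\langle2P_\pm\rangle$. Fix $\sigma$. By (1), $\sigma P_\pm=a_\pm P_\pm+\varepsilon_\pm Q$, where $\varepsilon_\pm=\delta_{E/C_\pm}(\sigma)$. Therefore
$$\sigma cP=a_+P_+-a_-P_-+(\varepsilon_++\varepsilon_-)Q,$$
$$c\sigma P=a_+P_+-a_-P_-+(\varepsilon_++\varepsilon_-)(Q+R).$$
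These points are equal because $P\in E(K)$. Hence $\varepsilon_+=\varepsilon_-$ for every $\sigma$, and the isogeny is special. ∎

## 3. Special isogenies

For nonzero rationals $x,y$, write $x\sim y$ if $x/y$ is a square. The quotient of $y^2=x(x^2+ax+b)$ by the point $(0,0)$ is
$$y^2=x(x^2-2ax+a^2-4b),\tag{2}$$
and the point $(0,0)$ of (2) generates the kernel of the dual isogeny. The first curve has discriminant $\sim a^2-4b$, and the quotient has discriminant $\sim b$.

Consequently, the quotient of $y^2=(x-e_1)(x-e_2)(x-e_3)$ by $(e_i,0)$ has discriminant $\sim d_i$, where
$$d_i=\prod_{k\ne i}(e_i-e_k),\qquad d_1d_2d_3\sim-1.\tag{3}$$

**Lemma 4.** *Suppose $y^2=x(x^2+ax+b)$ has a $p$-isogeny, where $p=3$ or $5$. Then there is $u\in\mathbb Q$ such that*

- *if $p=3$, then $b\sim u$ and $a^2-4b\sim(u-1)(u-9)$;*
- *if $p=5$, then $b(a^2-4b)\sim u(u-1)(u-5)$.*

*Proof.* Let $P$ generate the kernel, and put $x_1=x(P)$ and $x_2=x(2P)$. Then $s=x_1+x_2$ and $h=x_1x_2\neq0$ are rational. Write $b=uh$. The duplication formula is $x\mapsto (x^2-b)^2/\bigl(4x(x^2+ax+b)\bigr)$. Since $4P=\pm P$, both $x_1$ and $x_2$ are roots of
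$$f(X)=(X^2-b)^2-4h(X^2+aX+b).$$

If $p=3$, then $x_1=x_2$ is rational and $h=x_1^2$. The equation $f(x_1)=0$ reads $4a=x_1(u^2-6u-3)$. Hence
$$16(a^2-4b)=h\bigl[(u^2-6u-3)^2-64u\bigr]=h(u-1)^3(u-9).$$

If $p=5$, then $x_1\ne x_2$. The cubic and constant coefficients of $f$ force
$$f=(X^2-sX+h)\bigl(X^2+sX+hu(u-4)\bigr).$$
The other coefficients give $s^2=h(u^2-2u+5)$ and $4a=s(u^2-4u-1)$. Hence
$$16(a^2-4b)=h\bigl[(u^2-2u+5)(u^2-4u-1)^2-64u\bigr]=h(u-1)^5(u-5).\qquad∎$$

**Lemma 5.** *For $r=3,4,8$, every affine rational point of $Y_r\colon y^2=x(x+r)(x+r+1)$ has $y=0$.*

*Proof.* We use descent via 2-isogeny [Si, X.4.9], with $a=2r+1$, $b=r(r+1)$ and $a^2-4b=1$. The $x$-coordinate induces a homomorphism $Y_r(\mathbb Q)\to\mathbb Q^\times/\mathbb Q^{\times2}$, with $(0,0)\mapsto b$. Its image $I$ consists of the squarefree $d\mid b$ for which
$$dX^4+aX^2Z^2+(b/d)Z^4\tag{4}$$
is a square for some coprime integers $X,Z$. If $I'$ is the corresponding image for the curve (2), then $2^{\rm rank}=|I||I'|/4$. Here $I'$ is trivial: the only other candidate is $d=-1$, and its quartic is negative definite.

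Since $b=12,20,72$ has two prime factors, $I$ lies in a group of order 8. Take $d=2,2,3$ respectively. If $d\mid XZ$, then $d$ divides (4) exactly once. Otherwise (4) is respectively $7\bmod 8$, $5\bmod 8$ or $2\bmod 3$. Thus $d\notin I$, so $|I|\le4$ and the rank is zero.

The points of order 2 have the nontrivial images $b,-r,-r-1$, so there is no point of order 4. The curve has good reduction at 3 or at 5, so $|Y_r(\mathbb Q)|\le10$ by Hasse's bound. Hence $|Y_r(\mathbb Q)|=4$. ∎

**Proposition 6.** *There is no special $n$-isogeny for $n=10,12,16,18$.*

*Proof.* Let $E_1\to E_2$ be one, and let $\Delta_1,\Delta_2$ be the discriminants. If some $\Delta_i$ is a square, then $E_i[2]$ is rational. Lemma 1, applied to the kernel of the isogeny or its dual and a subgroup of order 2 outside it, gives a $2n$-isogeny. This contradicts (I). So $\Delta_1\sim\Delta_2$.

*Degrees 10 and 18.* Write $E_1$ as $y^2=x(x^2+ax+b)$ with $(0,0)$ in the kernel. Then $b(a^2-4b)\sim\Delta_1\Delta_2\sim1$. By Lemma 4, $u(u-1)(u-q)$ is a nonzero square, where $q=5$ or $9$. Putting $x=u-q$ contradicts Lemma 5 for $r=4$ or $8$.

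*Degree 12.* Factor the isogeny into steps of degrees $2,2,3$, and let $M$ be the curve reached after the first step. It has a 3-isogeny, and all its 2-torsion is rational. Two of its numbers $d_i$ are $\sim\Delta_1$ and $\sim\Delta_2$. By (3), the third is $\sim-1$.

So $M$ has a model $y^2=x(x^2+ax+b)$ with $b\sim-1$ and $a^2-4b\sim1$. Lemma 4 gives $u=-v^2\ne0$ with $(v^2+1)(v^2+9)$ a square. This number is the discriminant of the quadratic equation
$$x(x+3)=v^2(x+4).$$
The equation therefore has a rational root $x$, and clearly $x\ne-4$. Then $(x,v(x+4))$ lies on $Y_3$, contradicting Lemma 5.

*Degree 16.* Factor the isogeny into 2-isogenies $E_1\to M_1\to M\to M_2\to E_2$. The three inner curves have all their 2-torsion rational. Let $M_1$ and $M_2$ be the quotients of $M$ by $(e_1,0)$ and $(e_3,0)$. Then $d_1\sim d_3\sim1$, so $e_1-e_2\sim e_1-e_3\sim e_2-e_3$.

A quadratic twist of the whole chain preserves discriminants modulo squares. So we may assume
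$$e_1-e_2=\alpha^2,\qquad e_2-e_3=\beta^2,\qquad e_1-e_3=\gamma^2$$
with $\alpha,\beta,\gamma\in\mathbb Q^\times$. By (2), the cubic of $M_1$ has roots $0,(\gamma\pm\alpha)^2$, and that of $M_2$ has roots $0,-(\gamma\pm\beta)^2$. In each case the root $0$ leads back to $M$.

By (3), $\Delta_1\sim\pm\alpha\gamma$ and $\Delta_2\sim\pm\beta\gamma$. Hence $\alpha/\beta=\pm t^2$ for some $t\in\mathbb Q^\times$, and $t^4+1=(\gamma/\beta)^2$. This contradicts Fermat's theorem that $X^4+Y^4=Z^2$ has no solution in nonzero integers. ∎

## 4. Proof of part (a)

**Lemma 7.** *The order of $T$ is divisible by none of $11,14,17,19,21,27,37,43,67,163$. Also, $T$ has no point of order $18$ or $25$.*

*Proof.* Suppose $E$ has potentially good reduction at a prime $\ell$. Then it has good reduction over a finite totally ramified extension $L/\mathbb Q_\ell$ [ST, §2]. (Take a finite Galois extension $L_1/\mathbb Q_\ell$ giving good reduction, and let $L$ be the fixed field of a Frobenius lift in $\operatorname{Gal}(L_1^{\rm nr}/\mathbb Q_\ell)$.)

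The residue field of $LK$ lies in $\mathbb F_{\ell^4}$. So the prime-to-$\ell$ part of $|T|$ divides
$$\#\widetilde E(\mathbb F_{\ell^4})=\bigl((\ell+1)^2-t^2\bigr)\bigl((\ell-1)^2+t^2\bigr),$$
where $t$ is the trace of Frobenius over $\mathbb F_\ell$ and $t^2\le4\ell$.

If one of the listed numbers $N$ divides $|T|$, then the class of $E$ contains an $N$-isogeny by Lemma 2. Potentially good reduction is an isogeny invariant, so (I) lets us use the prime $\ell$ below. Each row gives a contradiction.

| $N$ | $\ell$ | possible values of $\#\widetilde E(\mathbb F_{\ell^4})$ |
|---|---|---|
| 11, 14, 19, 27, 37, 43, 67, 163 | 2 | 9, 16, 25 |
| 17 | 3 | 64, 75, 91, 96 |
| 21 | 5 | 576, 595, 640, 675 |

Suppose $T$ has a point of order 18. Since $27\nmid|T|$, its 3-part is $\mathbb Z/9$, on which $G$ must act through $\pm1$. Then $E$ or a quadratic twist has rational points of orders 9 and 2, contradicting (II).

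Suppose $T$ has a point of order 25. Lemma 2 and (I) give $m=25$, so $G$ acts on $U\cong\mathbb Z/25$ by a character $\chi$ with $\chi^4=1$. The field $F$ cut out by $\chi^2$ has degree at most 2, and over $F$ the character $\chi$ takes values in $\{\pm1\}$. Twisting over $F$ gives an $F$-rational point of order 25, contradicting (III). ∎

By (I) and Lemma 7, any degree of a cyclic isogeny that divides $|T|$ lies in
$$D=\{1,\dots,10,12,13,15,16,18,25\}.$$
Recall also that $T$ has at most two generators and no point of order 18 or 25. There are three cases.

1. **$S$ is cyclic.** Lemma 2, applied to $E\to E/S$, gives $|T|\in D$. So $T$ is cyclic of order at most 16 and different from 11 and 14, or it is $(3,3)$, $(3,6)$ or $(5,5)$.

2. **$S\cong(2,2)$.** Then $2m\in D$, so $m\in\{1,3,5,9\}$. Thus $T$ is $(2,2)$, $(2,6)$, $(2,10)$ or $(6,6)$.

3. **$S$ is noncyclic of order at least 8.** Proposition 3 and Lemma 2 give a special isogeny of even degree $|T|/4\in D$. By Proposition 6 this degree is 2, 4, 6 or 8. Thus $T$ is $(2,4)$, $(2,8)$, $(4,4)$, $(2,12)$, $(2,16)$ or $(4,8)$.

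This proves (a). ∎

**Remark.** The refinements by Galois group [Ch1, Theorems 1.3 and 1.4] follow at once. If $G$ is cyclic, its quadratic subfield is real. The Weil pairing then excludes the groups containing $(3,3)$ or $(4,4)$. If $G$ has exponent 2, then $\zeta_5\notin K$, which excludes $(5,5)$. Such a $G$ would act on $\mathbb Z/13$ through $\pm1$, so twisting and (II) exclude that group too.

## 5. Proof of part (b)

It suffices to realize each group over a Galois field $F$ of degree 1, 2 or 4. Indeed, let $N$ be a common multiple of the orders in (a). If $[F:\mathbb Q]\le2$, choose $d\in\mathbb Q$ with $\sqrt d\notin F(E[N])$. By (a), all torsion over $F(\sqrt d)$ lies in $E[N]$, so it is already defined over $F$. Repeat once if necessary.

In particular, (II) supplies its fifteen groups. For a group that is maximal in the list (a), it is enough to realize it as a subgroup. Each family below, except the last, contains infinitely many $j$-invariants.

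**The groups $(2,10)$ and $(2,12)$.** Take a curve with a rational point of order 10 or 12, and adjoin $\sqrt{\Delta_E}$.

**The groups $\mathbb Z/16$ and $(2,16)$.** Take $E$ with $E(\mathbb Q)_{\rm tors}\cong(2,8)$ and with roots $e_1>e_2>e_3$. Adding a point of order 2 if necessary, choose a rational point $P$ of order 8 in $\Gamma_+$. By (3), the quotient $E'$ of $E$ by $(e_2,0)$ has negative discriminant. So $E'(\mathbb R)$ is a circle, and the dual isogeny $\psi$ maps it two-to-one onto $\Gamma_+$.

Hence $\psi^{-1}\langle P\rangle$ is a cyclic group of 16 real points. They are defined over the field $F$ of the two-point fibre $\psi^{-1}(P)$, which is real of degree at most 2. The group $E'(F)_{\rm tors}$ lies in a circle, so it is $\mathbb Z/16$ by (a). Over $F(\sqrt{\Delta_{E'}})$ we get $(2,16)$.

**The groups $(4,8)$ and $(4,4)$.** If the roots $e_i$ are rational, then $\mathbb Q(E[4])$ is generated by the square roots of all differences $e_i-e_k$ [Kn, Theorem 4.2]. For the curve $E$ just used, $e_1-e_2$ and $e_1-e_3$ are squares, because $(e_1,0)=4P$. So $E$ has torsion $(4,8)$ over $\mathbb Q(i,\sqrt{e_2-e_3})$.

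For a positive integer $t$ prime to 3, the curve $y^2=x(x-1)(x+t^2)$ has full 4-torsion over $\mathbb Q(i,\sqrt{1+t^2})$. It has good reduction above 3, where the residue field is $\mathbb F_9$. The reduction has at most 16 points, which excludes $(4,8)$. So the torsion is $(4,4)$.

**The groups $(3,3)$, $(3,6)$ and $(6,6)$.** Consider the Hesse cubic $x^3+y^3+z^3=txyz$ with origin $(1:-1:0)$. Its $j$-invariant is $t^3(t^3+216)^3/(t^3-27)^3$. Its 3-torsion consists of the nine points with $xyz=0$, all defined over $\mathbb Q(\zeta_3)$. Negation exchanges $x$ and $y$, so the points of order 2 are the points $(1:1:z)$ with
$$z^3-tz+2=0.$$
For integers $t\ge6$ this cubic is irreducible, and the torsion over $\mathbb Q(\zeta_3)$ is $(3,3)$.

For $t=s^2+2/s$ with $s$ an odd prime, the cubic is $(z-s)(z^2+sz-2/s)$. The quadratic factor has discriminant $s^2+8/s$, which is positive and has odd valuation at $s$. So the torsion is $(3,6)$ over $\mathbb Q(\zeta_3)$, and $(6,6)$ over $\mathbb Q(\zeta_3,\sqrt{s^2+8/s})$.

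**The group $(5,5)$.** Klein's modular curve $X(5)$, which classifies curves with $E[5]\cong\mathbb Z/5\oplus\mu_5$, is $\mathbb P^1$ over $\mathbb Q$ (see [RS]). Its noncuspidal rational points give $(5,5)$ over $\mathbb Q(\zeta_5)$.

**The group $\mathbb Z/13$.** As in [Ch1], let $H=\{\pm1,\pm5\}\subset(\mathbb Z/13)^\times$. The curve $X_1(13)/H$ has genus zero [JK] and a rational cusp. So infinitely many $j$-invariants belong to curves $E/\mathbb Q$ with a stable subgroup of order 13 on which Galois acts through $H$. The points of that subgroup are defined over a Galois field of degree dividing 4.

**The group $\mathbb Z/15$.** If $T\cong\mathbb Z/15$, then $T$ is the kernel of a 15-isogeny. Conversely, given a 15-isogeny, twist so that the points of order 3 in its kernel are rational. Galois then acts on the kernel through $(\mathbb Z/5)^\times$, which has order 4. So $\mathbb Z/15$ occurs for exactly the four $j$-invariants in (I). ∎
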